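\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Gb}{\overline{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\toD}{\overset{\mathrm{D}}{\longrightarrow}}

\begin{document}

\begin{center}
{\Large\textbf{Continuity and Regularity of the Limit Laws of Randomly Weighted Self-normalized Sums}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Let $T_n=\sum_{i=1}^nX_iY_i/\sum_{i=1}^nY_i$, where $\{X_i\}$ and $\{Y_i\}$ are independent i.i.d.\ sequences and $Y_1\ge0$. Kevei and Mason proved that the subsequential limit laws of $T_n$ are continuous for all non-degenerate integrable $X_1$ exactly when $Y_1$ is in the centered Feller class. We give a necessary and sufficient condition for the continuity of each individual limit law, for every non-degenerate $X_1$ and with no moment assumption. When $T_n$ is stochastically bounded we also determine the pairs $(X_1,Y_1)$ whose limit laws are all absolutely continuous. In the centered Feller class we find the optimal modulus of absolute continuity and the exact range of $p$ for which the densities are in $L^p$. For every integrable $X_1$ and every $Y_1$ we find the critical H\"older exponent of the limit laws.

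\textit{Keywords:} Self-normalized sums; Feller class; concentration function; absolute continuity.

\textit{AMS Subject Classification:} MSC 60F05; MSC 60E15.
\end{abstract}

\section{Introduction}

Throughout, the weights $Y,Y_1,Y_2,\dots$ are i.i.d.\ and non-negative, with distribution function $G$ and $P\{Y>0\}>0$. The marks $X,X_1,X_2,\dots$ are i.i.d., non-degenerate and independent of the weights, with distribution function $F$. No moment of $X$ is assumed to exist. Put
\[
W_n=\sum_{i=1}^nX_iY_i,\qquad V_n=\sum_{i=1}^nY_i,\qquad T_n=W_n/V_n,
\]
with $T_n=0$ if $V_n=0$. By a \textit{limit law} we mean the law of a real random variable $T$ such that $T_{n'}\toD T$ along some subsequence $\{n'\}$.

Breiman \cite{Brei} showed that $T_n$ converges in distribution for every integrable $X$, with some limit non-degenerate, precisely when $\Gb=1-G$ is regularly varying with index in $(-1,0]$. He conjectured that one $X$ suffices for the converse. Cases of the conjecture were proved by Mason and Zinn \cite{MZ} and by Kevei and Mason \cite{KM16}. Pavlenkov \cite{Pav} reports a claimed proof by Lenzi, and determines when an integrable $X$ is itself a subsequential limit of $T_n$.

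Our subject is the smoothness of the limit laws. Recall that $Y$ belongs to the \textit{centered Feller class} $\mathcal F_c$ if, for suitable $c_n>0$, the sequence $V_n/c_n$ is tight and has only non-degenerate subsequential limits. The main theorem of Kevei and Mason \cite{KM} reads as follows.

\smallskip
\textit{$Y\in\mathcal F_c$ is necessary and sufficient for every limit law to be continuous whenever $X$ is non-degenerate and $E|X|<\infty$.}
\smallskip

They also show that these laws have densities, and they prove the analogue for L\'evy processes in \cite{KM13}. Their arguments settle the case of an integrable $X$ with an atom. They do not give a criterion for a continuous $X$, for $E|X|=\infty$, or for a prescribed subsequence. The following theorem does all three. For $t>0$ let
\[
L(t)=E\min(Y/t,1),\qquad H(t)=E\min(X^2Y^2/t^2,1),
\]
and for real $u>1/P\{Y>0\}$ let $a(u)$ be the unique solution of $uL(a(u))=1$.

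\begin{theorem}\label{main}
Suppose that $T_{n'}\toD T$. If $F$ is continuous, then $T$ has a continuous law if and only if
\begin{equation}\label{C1}
\lim_{\theta\searrow0}\ \liminf_{n'\to\infty}\ n'H(a(\theta n'))=\infty .
\end{equation}
If $X$ has an atom, then $T$ has a continuous law if and only if (\ref{C1}) holds and
\begin{equation}\label{C2}
\limsup_{n'\to\infty}\frac{a(n'/\theta)}{a(\theta n')}<\infty\quad\text{for every }0<\theta<1 .
\end{equation}
\end{theorem}

We go on to absolute continuity and to sharp quantitative bounds. In particular, the theorem of Kevei and Mason stays true when the assumption $E|X|<\infty$ is deleted, and it is the case $p=1$ of a characterization of $L^p$ densities (Corollary \ref{Lp}).

The two mechanisms that create atoms, one dominant weight and averaging over many small weights, were identified for integrable $X$ in Theorems 4 and 5 of \cite{KM}, which rest on work of Darling \cite{Dar}, Mason \cite{Mason} and Griffin \cite{Grif}. Lemmas \ref{dominant} and \ref{atom} are moment-free versions of them. In the other direction, the bivariate limit theorem used in \cite{KM} can fail when $E|X|=\infty$. We work at finite $n$ instead and bound the density of a slightly perturbed ratio. The Fourier estimates are of the kind used for stochastically compact sums by Griffin, Jain and Pruitt \cite{GJP}.

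Subsection 1.1 fixes notation and subsection 1.2 states the remaining results. Section 2 contains the proofs, and an appendix gives a counterexample.

\subsection{Some notation}

Write $a_n=a(n)$, $M_n=\max_{i\le n}Y_i$, $|B|$ for Lebesgue measure, and
\[
Q(Z,\eps)=\sup_xP\{|Z-x|\le\eps\}.
\]
Since $L(t)=t^{-1}\int_0^t\Gb(v)\,\dd v=\Gb(t)+t^{-1}E[Y;Y\le t]$, we have
\begin{equation}\label{ratio}
\frac{L(rt)}{L(t)}=\exp\left\{-\int_t^{rt}\Big(1-\frac{\Gb(v)}{L(v)}\Big)\frac{\dd v}v\right\}\in[1/r,1],\qquad r\ge1 .
\end{equation}
Three conditions will recur:
\[
\text{(A)}\ \liminf_{t\to\infty}\frac{H(t)}{L(t)}>0,\qquad
\text{(A$_0$)}\ \liminf_{t\to\infty}\frac{\Gb(t)}{L(t)}>0,\qquad
\text{(B)}\ \limsup_{t\to\infty}\frac{\Gb(t)}{L(t)}<1 .
\]
By Lemma \ref{conditions} below, $Y\in\mathcal F_c$ means that both (A$_0$) and (B) hold, and (A) reduces to (A$_0$) when $E|X|<\infty$. The same lemma identifies (A$_0$) with the condition of Griffin \cite{Grif} that appears in \cite{KM}, namely
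\[
tE[Y;Y\le t]=O\big(E\min(Y^2,t^2)\big),\qquad t\to\infty .
\]
Finally, for $0<\eps\le1$ set
\[
\rho(\eps)=\limsup_{t\to\infty}\frac{L(t/\eps)}{L(t)},\qquad
\alpha=\lim_{\eps\searrow0}\frac{\log\rho(\eps)}{\log\eps}\in[0,1].
\]
The limit exists because $\rho$ is monotone and submultiplicative; $-\alpha$ is the upper Matuszewska index of $L$. If $\Gb$ is regularly varying with index $-\beta\in(-1,0]$, then $\rho(\eps)=\eps^\beta$.

\subsection{Results}

Theorem \ref{main} concerns a subsequence along which $T_n$ converges. The subsequences along which limits are available can also be read off from $F$ and $G$.

\begin{proposition}\label{tight}
$T_{n'}$ is stochastically bounded if and only if for every $0<\theta<1$, with $s=a(\theta n')$,
\begin{equation}\label{T}
\lim_{u\to0}\limsup_{n'\to\infty}\ n'\big|E[1-e^{\ii uXY/s};Y\le s]\big|=0 .
\end{equation}
\end{proposition}

\begin{corollary}\label{allpairs}
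For an arbitrary pair $(X,Y)$, all limit laws are continuous if and only if every subsequence that satisfies (\ref{T}) for all $\theta$ satisfies (\ref{C1}) and, in case $X$ has an atom, also (\ref{C2}).
\end{corollary}

When the whole sequence $T_n$ is stochastically bounded, as it is if $E|X|<\infty$, the criterion simplifies and extends to absolute continuity.

\begin{theorem}\label{fixed}
Assume that $T_n$ is stochastically bounded.

(a) All limit laws are continuous if and only if (A) holds and either (B) holds or $F$ is continuous.

(b) All limit laws are absolutely continuous if and only if (A) holds and either (B) holds or $F$ is absolutely continuous.

If (A) fails, some limit law is degenerate. If (B) fails, some limit law satisfies $P\{T\in\cdot\}\ge cP\{X\in\cdot\}$ with $c>0$.
\end{theorem}

\begin{remark}
For $E|X|=\infty$ the centered Feller class is not the right condition, even for a discrete $X$. Let $P\{X=2^k\}=P\{X=-2^k\}=2^{-k-1}$, $k\ge1$. Then $E\min(y^2X^2,1)\asymp\min(y,1)$, so (A) holds for every $Y$. Also $|1-Ee^{\ii uX}|\le C|u|$, and conditioning on the weights gives the same bound for $T_n$, which is therefore stochastically bounded. Thus all limit laws are absolutely continuous exactly under (B). This includes every $Y$ with finite mean.
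\end{remark}

The next theorem measures the absolute continuity.

\begin{theorem}\label{modulus}
Assume either that $Y\in\mathcal F_c$, or that $T_n$ is stochastically bounded and (A) and (B) hold. There are $C$ and $n_0$ such that every limit law satisfies
\begin{equation}\label{mod1}
P\{T\in B\}\le C\rho(\eps)\quad\text{for all Borel sets $B$ with }|B|\le\eps\le1,
\end{equation}
and
\begin{equation}\label{mod2}
Q(T_n,\eps)\le C\{nL(a_n/\eps)+1/a_n\},\qquad n\ge n_0,\ \eps>0 .
\end{equation}
If $Y\in\mathcal F_c$, $T_n$ is stochastically bounded and $X$ has an atom, then (\ref{mod1}) is of the exact order: the supremum of $Q(T,\eps)$ over all limit laws is at least $c\rho(\eps)$ for $0<\eps\le1$.
\end{theorem}

\begin{corollary}\label{Lp}
For $1\le p<\infty$ the following are equivalent.

(i) $Y\in\mathcal F_c$ and $\alpha>1-1/p$.

(ii) For every non-degenerate $X$, all limit laws have densities in $L^p$.

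(iii) For some non-degenerate integrable $X$ with an atom, all limit laws have densities in $L^p$.
\end{corollary}

Smoother marks give smoother limits, and the gain is exactly $\alpha$. Let $\gamma$ be the supremum of those $g\in[0,1]$ for which there is a $C$ with
\begin{equation}\label{gamma}
P\{|X-x|\le r\}\le Cr^g(1+|x|)^\alpha,\qquad x\in\mathbb R,\ r>0 .
\end{equation}
If $X$ is bounded or $\alpha=0$, this is the usual H\"older exponent of $F$.

\begin{theorem}\label{holder}
Assume that $T_n$ is stochastically bounded and (A$_0$) holds. For each $\sigma\in(0,1]$ with $\sigma<\alpha+\gamma$ there is a $C$ such that $Q(T,\eps)\le C\eps^\sigma$ for all limit laws and all $\eps>0$. There is a limit law whose distribution function is not H\"older continuous of any order $\sigma>\alpha+\gamma$.
\end{theorem}

\paragraph{Summary picture}
For $E|X|<\infty$ there are three regimes.\smallskip

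\noindent(i) If (A$_0$) fails, some limit law is degenerate.

\noindent(ii) If (A$_0$) holds and (B) fails, nothing is gained by averaging. The limit laws are all continuous, or all absolutely continuous, exactly when $F$ is, and their critical H\"older exponent is that of $F$.

\noindent(iii) If both hold, all limit laws have densities, and the critical H\"older exponent is $\min(1,\alpha+\gamma)$ with $\alpha>0$.\smallskip

For $E|X|=\infty$ continuity is completely decided by Theorem \ref{main} and Corollary \ref{allpairs}. We do not characterize absolute continuity when $T_n$ is not stochastically bounded; the appendix shows that Theorem \ref{fixed} fails there. Nor do we compute the H\"older exponent for non-integrable marks outside the hypotheses of Theorem \ref{holder}.

\section{Proofs}

We drop the prime from subsequences. The letters $c,C$ denote positive constants that may change from line to line. Note that $a(u)$ increases to infinity and that $P\{V_n=0\}\to0$. Put $q(z)=\min(z^2,1)$ and $\widetilde X=X-X'$, where $X'$ is an independent copy of $X$, and let
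\[
H_0(t)=Eq(Y/t),\quad \widetilde H(t)=Eq(\widetilde XY/t),\quad U(t)=t^{-2}E[Y^2;Y\le t].
\]
We use two known results. The first is Esseen's inequality \cite{Ess}: for independent $Z_i$ with symmetrizations $\widetilde Z_i$, and an absolute constant $C$,
\[
Q\Big(\sum Z_i,t\Big)\le C\Big(\sum Eq(\widetilde Z_i/t)\Big)^{-1/2}.
\]
The second is Maller's criterion \cite{Mal}, quoted in the proof of Theorem 1 of \cite{KM}: $Y\in\mathcal F_c$ if and only if $L(t)=O(U(t))$ as $t\to\infty$.

\begin{lemma}\label{basic}
With constants depending only on $F$, we have $cH_0\le H$, $cH\le\widetilde H\le4H$ and
\begin{equation}\label{conc}
\sup_xP\{|W_n-xV_n|\le t\}\le C(nH(t))^{-1/2}.
\end{equation}
Furthermore,
\begin{equation}\label{V}
P\{V_n>t\}\le nL(t),\qquad P\{V_n\le t\}\le e^{1-nL(t)/2},
\end{equation}
and for $0<\theta<1$ and $s=a(\theta n)$,
\begin{equation}\label{max}
P\{V_n>\theta^{-2}\max(M_n,s)\}\le\theta .
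\end{equation}
\end{lemma}

\begin{proof}
From $q(zw)\ge q(z)q(w)$ we get $H\ge cH_0$ and $\widetilde H\ge cH_0$. From $q(z+w)\le2q(z)+2q(w)$ we get $\widetilde H\le4H$. It also gives $H/2\le2\widetilde H+2m^2H_0\le C\widetilde H$, where $m\ge1$ is such that $P\{|X'|\le m\}\ge1/2$.

Given the weights, Esseen's inequality bounds the probability in (\ref{conc}) by $CS^{-1/2}$, where $S=\sum_iE[q(\widetilde XY_i/t)\mid Y_i]$. The terms of $S$ are independent and lie in $[0,1]$, so $P\{S<ES/2\}\le4/ES$. As $ES=n\widetilde H(t)$, (\ref{conc}) follows.

Let $N=\sum_i\min(Y_i/t,1)$, which has mean $nL(t)$. Then $V_n>t$ implies $N\ge1$, and $V_n\le N\max(M_n,t)$. Markov's inequality gives the first part of (\ref{V}), and (\ref{max}). Finally $P\{V_n\le t\}\le eEe^{-V_n/t}$ and $1-e^{-y}\ge\min(y,1)/2$.
\end{proof}

We shall twice need the following inequality, valid for any $Z$ and $0<\delta<1$:
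\begin{equation}\label{trunc}
E[Z^2;|Z|\le1]\ge\delta^2\{Eq(Z/\delta)-Eq(Z)\}.
\end{equation}

\begin{lemma}\label{conditions}
(a) (A$_0$) is equivalent to $L=O(H_0)$ and implies (A). It is equivalent to (A) if $E|X|<\infty$.

(b) (B) holds if and only if $\alpha>0$. If it fails, there are $t_k\to\infty$ with $L(\eps t_k)\sim L(t_k)$ for every $0<\eps\le1$.

(c) $Y\in\mathcal F_c$ if and only if (A$_0$) and (B) hold.
\end{lemma}

\begin{proof}
(a) The forward implications follow from $\Gb\le H_0\le CH$. If $E|X|<\infty$, then $\eta(\delta)=E[|X|\min(\delta|X|,1)]\to0$ as $\delta\to0$, and $H(t)\le\Gb(\delta t)+\eta(\delta)L(t)$. Under (A), for a small $\delta$ and all large $t$, this gives $\Gb(\delta t)\ge cL(t)\ge c\delta L(\delta t)$. The same argument with $1$ in place of $X$ treats $H_0$.

(b) Under (B), (\ref{ratio}) gives a $\kappa>0$ with
\begin{equation}\label{decay}
L(rt)\le r^{-\kappa}L(t)\quad\text{for all $r\ge1$ and all large $t$},
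\end{equation}
so $\alpha\ge\kappa$. Otherwise choose $t_k\to\infty$ with $E[Y;Y\le t_k]=o(t_kL(t_k))$. Then $L(\eps t_k)\le\Gb(t_k)+E[Y;Y\le t_k]/(\eps t_k)\sim L(t_k)$, so $\rho\equiv1$.

(c) Since $U\le H_0$ and $U\le L-\Gb$, Maller's criterion implies (A$_0$) and (B). Conversely, under these conditions (\ref{trunc}), (\ref{decay}) and $H_0\le L$ give $U(t)\ge\delta^2(c\delta^{-\kappa}-1)L(t)$ for large $t$, and we take $\delta$ small.
\end{proof}

The next two lemmas produce the atoms.

\begin{lemma}\label{dominant}
Suppose that along a subsequence $T_n=O_P(1)$ and $nL(s_n)=O(1)$. Along it the following hold.

(a) Conditionally on $M_n\le s_n$, the vectors $(W_n,V_n)/s_n$ are stochastically bounded.

(b) $nH(s_n)=O(1)$.

(c) There are $c,K>0$ such that for all large $n$, all $t\ge s_n$, all $m>0$ and all compact $B\subset[-m,m]$,
\[
P\{\mathrm{dist}(T_n,B)\le K(1+m)s_n/t\}\ge c\,n\Gb(t)\,P\{X\in B\}.
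\]
\end{lemma}

\begin{proof}
Write $s=s_n$; clearly $s\to\infty$. Since $n\Gb(s)=O(1)$, the probability of $\{M_n\le s\}$ is bounded away from zero, so $T_n$ remains stochastically bounded given this event. The conditional mean of $V_n/s$ is at most $nL(s)/G(s)$, and $W_n=T_nV_n$. This proves (a).

Let $H^\circ$ be defined as $H$, with $Y$ conditioned on $Y\le s$. By (a) and (\ref{conc}) for the conditioned weights, $nH^\circ(Ks)=O(1)$ for some $K\ge1$. Now (b) follows from $H(s)\le K^2H^\circ(Ks)+\Gb(s)$.

Under the conditioning a single summand is $O_P(1)$. Hence for suitable $c,K$ and large $n$,
\[
P\{M_{n-1}\le s,\ |W_{n-1}|\le Ks,\ V_{n-1}\le Ks\}\ge c .
\]
Let $E_i$ be the event that $Y_i>t$, $X_i\in B$, and the other $n-1$ pairs satisfy these three inequalities. The $E_i$ are disjoint and $P(E_i)\ge c\Gb(t)P\{X\in B\}$. On $E_i$,
\[
|T_n-X_i|=\Big|\sum_{j\ne i}(X_j-X_i)Y_j\Big|\Big/V_n\le K(1+m)s/t.\qedhere
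\]
\end{proof}

Taking $s_n=a_n$ in (b) and using monotonicity between $a_n$ and $a_{n+1}$, we obtain
\begin{equation}\label{HL}
T_n=O_P(1)\ \text{ along the full sequence implies }\ H(t)=O(L(t)).
\end{equation}

\begin{lemma}\label{atom}
Suppose that along a subsequence $T_n\toD T$, $nL(b_n)\to\infty$ and $\limsup nH(b_n)\le K<\infty$. Then $T$ has an atom of mass at least $e^{-CK}$.
\end{lemma}

\begin{proof}
Let $E_n$ be the event that $|X_iY_i|\le b_n$ and $Y_i\le b_n$ for all $i\le n$. Since $H+H_0\le CH$, we have $\liminf P(E_n)\ge e^{-CK}$. Work conditionally on $E_n$. The pairs $(X_i,Y_i)$ are still i.i.d., and $W_n$ and $V_n$ have variances $O(b_n^2)$. Let $w_n$ and $v_n$ be their means. By (\ref{V}), $V_n/b_n\to\infty$ in probability, so $v_n/b_n\to\infty$. Therefore $V_n/v_n\to1$ in probability and
\[
T_nV_n/v_n=w_n/v_n+o_P(1).
\]
As $T_n=O_P(1)$, the numbers $w_n/v_n$ are bounded and $T_n-w_n/v_n\to0$ in conditional probability. Any limit point of $w_n/v_n$ is an atom of the required mass.
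\end{proof}

The sequence $b_n$ will come from a diagonal argument. Let $f$ be non-increasing, and suppose that $\liminf_n nf(a(\theta n))$, taken along a subsequence, stays bounded as $\theta\searrow0$. Choose $n_k\ge k^2$ in that subsequence with $n_kf(a(n_k/k))$ bounded, and put $b_{n_k}=a(n_k/k)$. Along $\{n_k\}$ we then have
\begin{equation}\label{diag}
b_n\to\infty,\qquad nL(b_n)\to\infty,\qquad nf(b_n)=O(1).
\end{equation}

\noindent\textit{Proof of Theorem \ref{main}.}
We begin with sufficiency. Fix $x$ and $0<\theta<1$, and put $s=a(\theta n)$. Under (\ref{C2}) there is an $\eps>0$ with $\eps a(n/\theta)\le s$ for large $n$. By (\ref{V}) and (\ref{conc}),
\[
P\{|T_n-x|\le\eps\}\le P\{V_n>a(n/\theta)\}+P\{|W_n-xV_n|\le s\}\le\theta+C(nH(s))^{-1/2}.
\]
Suppose instead that $F$ is continuous. Let $\eps\le\theta^2$ and discard the event in (\ref{max}). If $M_n\le s$, then $|T_n-x|\le\eps$ implies $|W_n-xV_n|\le s$. If $M_n>s$, then $M_n/V_n\ge\theta^2$, so $T_n$ is an affine function, with slope at least $\theta^2$, of the mark attached to the first maximal weight. Conditioning on the weights and the other marks, we find
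\[
P\{|T_n-x|\le\eps\}\le\theta+C(nH(s))^{-1/2}+Q(X,\eps/\theta^2).
\]
In both cases let $n\to\infty$, then $\eps\to0$, then $\theta\to0$. By (\ref{C1}), $P\{T=x\}=0$.

We turn to necessity. If (\ref{C1}) fails, (\ref{diag}) with $f=H$ and Lemma \ref{atom} give an atom. If (\ref{C2}) fails, then for some $\theta$ and along a further subsequence $s'/s\to\infty$, where $s=a(\theta n)$ and $s'=a(n/\theta)$. With $t=\sqrt{ss'}$,
\[
\theta=nL(s')\le n\Gb(t)+(t/s')\,nL(t)=n\Gb(t)+o(1).
\]
Since $s/t\to0$, Lemma \ref{dominant}(c) yields
\begin{equation}\label{domF}
P\{T\in B\}\ge c\theta P\{X\in B\}
\end{equation}
for compact, and hence for all Borel, sets $B$. So each atom of $X$ is an atom of $T$.
\hfill$\Box$\medskip

\noindent\textit{Proof of Proposition \ref{tight}.}
Fix $\theta$ and let $\psi_n(u)=E[e^{\ii uXY/s}\mid Y\le s]$. Then $\psi_n^n$ is the characteristic function of $W_n/s$ given $M_n\le s$. We claim that (\ref{T}) is equivalent to the tightness of these conditional laws. If (\ref{T}) holds, tightness follows from $|1-\psi_n^n|\le n|1-\psi_n|$, the truncation inequality and Fatou's lemma. Conversely, tightness gives for each $\eta<1/2$ an interval around $0$ on which $|1-\psi_n^n|\le\eta$ for all $n$. By continuity $\psi_n=\exp(n^{-1}\mathrm{Log}\,\psi_n^n)$ there, so $n|1-\psi_n|\le C\eta$. This proves the claim.

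Necessity is now Lemma \ref{dominant}(a). For sufficiency let $I=\{i\le n:Y_i>s\}$, whose expected size is at most $1/\theta$. On $\{V_n>s\}$,
\[
|T_n|\le\sum_{i\in I}|X_i|+s^{-1}\Big|\sum_{i\notin I}X_iY_i\Big|.
\]
Given $I$ of a fixed size $j$, the last sum consists of $n-j$ of the conditioned summands and is thus $O_P(s)$. So the right side is $O_P(1)$. By (\ref{V}), $P\{V_n\le s\}\le e^{1-1/(2\theta)}$, and $\theta$ is arbitrary.
\hfill$\Box$\medskip

\noindent\textit{Proof of Corollary \ref{allpairs}.}
A convergent subsequence satisfies (\ref{T}), so Theorem \ref{main} gives sufficiency. Suppose a subsequence satisfies (\ref{T}) and violates (\ref{C1}) or (\ref{C2}). Thin it as in the proof of necessity in Theorem \ref{main}, and once more so that $T_n$ converges. That proof gives an atom in the first case and (\ref{domF}) in the second.
\hfill$\Box$\medskip

We now prepare the density estimates. Let $\xi$ be independent of everything else, with density proportional to $z^{-4}\sin^4(z/4)$. Then $E|\xi|<\infty$, and the characteristic function of $\xi$ vanishes outside $[-1,1]$. For $b\ge0$ put $T_n^b=(W_n+b\xi)/V_n$, read as $0$ if $V_n=0$. With $\varphi$ the characteristic function of $X$, define
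\[
D(u)=1-E|\varphi(uY)|,\qquad J_n(b)=\int_0^{1/b}e^{-(n-1)D(u)}\,\dd u .
\]

\begin{lemma}\label{smooth}
For $b>0$ let $p_{x,y}$ be the continuous density of
\[
Z_{x,y}=b\xi+(X_1-x)y+\sum_{i=2}^n(X_i-x)Y_i .
\]
Then $p_{x,y}\le J_n(b)$, and the measure $P\{T_n^b\in\cdot\,,\ 0<M_n\le t\}$ has a density that is bounded at $x$ by
\[
n\int_{(0,t]}y\,p_{x,y}(0)\,G(\dd y)\le ntL(t)J_n(b).
\]
\end{lemma}

\begin{proof}
The first claim follows by Fourier inversion from $|Ee^{\ii u(X-x)Y}|\le1-D(u)$. Let $g_b$ be the density of $b\xi$. Conditioning on the marks and weights, and then using symmetry, we see that the measure has the density
\[
E[V_ng_b(xV_n-W_n);M_n\le t]\le nE[Y_1g_b(xV_n-W_n);Y_1\le t].
\]
Given $Y_1=y$, the mean of $g_b(xV_n-W_n)$ is $p_{x,y}(0)$.
\end{proof}

\begin{lemma}\label{fourier}
(a) If $Y\in\mathcal F_c$, then $D(1/t)\ge cL(t)$ for all large $t$.

(b) Assume $T_n=O_P(1)$ and (A), and let $0<\kappa<1$. There are $\delta\in(0,1)$, $c$ and $t_0$ such that $D(1/t)\ge cL(t)$ whenever $\delta t\ge t_0$ and $\Gb\le(1-\kappa)L$ on $[\delta t,t]$.

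(c) Let $n\ge2$ and $nL(s)\ge1$. If $D(1/t)\ge cL(t)$ and $\Gb(t)\le(1-\kappa)L(t)$ for $b\le t\le s$, then $J_n(b)\le C/s$, where $C$ depends only on $c$ and $\kappa$.
\end{lemma}

\begin{proof}
Since $1-|\varphi|\ge(1-|\varphi|^2)/2$ and $1-\cos z\ge z^2/3$ for $|z|\le1$,
\[
6D(1/t)\ge E[(\widetilde XY/t)^2;|\widetilde X|Y\le t].
\]
For (a), choose $m$ with $P\{1/m\le|\widetilde X|\le m\}>0$. On this event $U(t/|\widetilde X|)\ge cL(mt)\ge cL(t)/m$ for large $t$. For (b), Lemma \ref{basic} and (\ref{HL}) give $c_1L\le\widetilde H\le c_2L$ on some $[t_0,\infty)$. By (\ref{trunc}) and (\ref{ratio}), $6D(1/t)\ge\delta^2(c_1\delta^{-\kappa}-c_2)L(t)$, and we take $\delta$ small. For (c), (\ref{ratio}) gives $(n-1)D(u)\ge(c/2)(us)^\kappa$ for $1/s\le u\le1/b$, while $[0,1/s]$ contributes at most $1/s$.
\end{proof}

All lower bounds come from the next lemma. Its second part is a one-sided form of the P\'olya peak construction of Drasin and Shea \cite{DS}.

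\begin{lemma}\label{lower}
Assume $T_n=O_P(1)$ and (A$_0$). There is a $c>0$ such that for each sequence $t_k\to\infty$ some limit law satisfies, for all $x$ and $0<\eps\le1$,
\begin{equation}\label{low1}
Q(T,\eps)\ge cP\{|X-x|\le\eps\}\liminf_{k\to\infty}\frac{L((1+|x|)t_k/\eps)}{L(t_k)} .
\end{equation}
Moreover, some limit law satisfies, for all $x$ and $0<\eps\le1$,
\begin{equation}\label{low2}
Q(T,\eps)\ge c\,\eps^\alpha(1+|x|)^{-\alpha}P\{|X-x|\le\eps\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n_k=\lfloor1/L(t_k)\rfloor$, so that $a_{n_k}\le t_k$, and let $T$ be a limit along a subsequence of $\{n_k\}$. Put $r=(1+|x|)/\eps$. Lemma \ref{dominant}(c) for the full sequence, with $s_n=a_n$, $t=rt_k$ and $B=[x-\eps,x+\eps]$, gives
\[
P\{|T_{n_k}-x|\le(1+2K)\eps\}\ge c\,n_k\Gb(rt_k)P\{|X-x|\le\eps\}.
\]
Now (\ref{low1}) follows from (A$_0$) and $Q(T,(1+2K)\eps)\le(2+2K)Q(T,\eps)$.

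Let $\phi(t)=t^\alpha L(t)$. For (\ref{low2}) it suffices to find, for each $k\ge2$, a $t_k\ge k$ with $\phi(rt_k)\ge\phi(t_k)/2$ for $1\le r\le k$. Suppose this is impossible for some $k$. Then every $t\ge k$ admits an $r\le k$ with $\phi(rt)<\phi(t)/2$, and $r>2$ by (\ref{ratio}). Iterating this step, and using $\phi(rt)\le k\phi(t)$ for $1\le r\le k$, we get
\[
\phi(Rt)\le2kR^{-\log2/\log k}\phi(t),\qquad R\ge1,\ t\ge k .
\]
This contradicts the definition of $\alpha$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{modulus}.}
Under either hypothesis (B) holds, and Lemma \ref{fourier} provides a fixed $b$ with $J_n(b)\le C/a_n$ for large $n$. Apply Lemma \ref{smooth} with $t=a_n/\eps$. For every Borel set $O$ with $|O|\le4\eps$,
\begin{equation}\label{key}
P\{T_n^b\in O,V_n>0\}\le n\Gb(t)+4\eps\,ntL(t)J_n(b)\le CnL(a_n/\eps).
\end{equation}
Since $V_n\to\infty$, we have $T_n^b-T_n\to0$ in probability. Take $O\supset B$ open and note that $\limsup nL(a_n/\eps)\le\rho(\eps)$. This gives (\ref{mod1}).

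Next suppose that $|T_n-x|\le\eps$ and $|\xi|\le1$. If $\eps V_n>b$, then $|T_n^b-x|\le2\eps$, an event covered by (\ref{key}). Otherwise $|W_n-xV_n+b\xi|\le2b$, which has probability at most $4bJ_n(b)$. Division by $P\{|\xi|\le1\}$ gives (\ref{mod2}).

For the last assertion apply (\ref{low1}) with $x$ an atom of $X$ and $L(t_k/\eps)/L(t_k)\to\rho(\eps)$. By (\ref{ratio}) the lower limit in (\ref{low1}) is at least $\rho(\eps)/(1+|x|)$.
\hfill$\Box$\medskip

\noindent\textit{Proof of Theorem \ref{fixed}.}
If (A) fails, take $t_k\to\infty$ with $H(t_k)/L(t_k)\to0$ and put $n_k=\lfloor(H(t_k)L(t_k))^{-1/2}\rfloor$. Lemma \ref{atom} with $K=0$ shows that any limit along a subsequence of $\{n_k\}$ is degenerate. If (B) fails, take $t_k$ from Lemma \ref{conditions}(b) and put $n_k=\lfloor1/L(t_k)\rfloor$. Then $a(2n_k)\ge t_k$ and $a(n_k/2)=o(t_k)$, so (\ref{domF}) holds for any limit along a subsequence of $\{n_k\}$. This proves the last two assertions and necessity in (a) and (b).

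Along every subsequence (A) implies (\ref{C1}), and (B) implies (\ref{C2}) by (\ref{decay}). So (a) follows from Theorem \ref{main}. Under (A) and (B), absolute continuity follows from Theorem \ref{modulus}, as $\rho(0+)=0$.

It remains to treat the case that (A) holds and $F$ is absolutely continuous. Then $\omega(\eps)=\sup_{|B|\le\eps}P\{X\in B\}\to0$ as $\eps\to0$. Let $T_n\toD T$ along a subsequence, let $O$ be open, and put $s=a(\theta n)$. Using (\ref{max}) and conditioning as in the proof of Theorem \ref{main}, we get for every $b\ge0$
\begin{equation}\label{three}
P\{T_n^b\in O\}\le\theta+\omega(|O|/\theta^2)+P\{T_n^b\in O,M_n\le s\}.
\end{equation}
If $\liminf_n n\Gb(a(\theta n))\to\infty$ as $\theta\to0$, take $b=0$ and bound the last term by $e^{-n\Gb(s)}$.

Otherwise pass to a subsequence as in (\ref{diag}), with $n\Gb(b_n)\le K$. For $\theta\le1/(2K)$ and $b_n\le t\le s$,
\[
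\Gb(t)\le K/n\le L(s)/2\le L(t)/2 .
\]
Lemma \ref{fourier}(b) and (c), with $\kappa=1/2$ and $b=b_n/\delta$, give $J_n(b)\le C/s$. By Lemma \ref{smooth} the last term of (\ref{three}) is at most $C|O|/\theta+o(1)$. By (\ref{V}), $T_n^b-T_n\to0$ in probability.

In both cases let $O$ contain a given Lebesgue null set. Letting $n\to\infty$, then $|O|\to0$, then $\theta\to0$, we see that the law of $T$ does not charge this set.
\hfill$\Box$\medskip

\noindent\textit{Proof of Corollary \ref{Lp}.}
Assume (i) and take $1-1/p<\sigma<\alpha$. By (\ref{mod1}) a limit law has a density $f$. For $z\ge1$ the set $B=\{f>z\}$ has $|B|\le1$ and $z|B|\le C|B|^\sigma$. Thus $|B|\le Cz^{-1/(1-\sigma)}$ and $f\in L^p$, which is (ii). Clearly (ii) implies (iii). Under (iii), Theorem \ref{fixed} and Lemma \ref{conditions} give $Y\in\mathcal F_c$. The law in (\ref{low2}) has $Q(T,\eps)\ge c\eps^\alpha$, whereas an $L^p$ density forces $Q(T,\eps)=o(\eps^{1-1/p})$ by H\"older's inequality. Hence $\alpha>1-1/p$.
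\hfill$\Box$\medskip

\noindent\textit{Proof of Theorem \ref{holder}.}
No distribution function is H\"older continuous of order greater than $1$. If the law in (\ref{low2}) is H\"older continuous of order $\sigma\in(\alpha,1]$, then (\ref{gamma}) holds with $g=\sigma-\alpha$. This proves the second assertion.

For the first, put $L(0)=\Gb(0)$ and note that (A$_0$) gives $L\le C\Gb$ on all of $[0,\infty)$. If $\alpha=0$, then $Q(X,r)\le Cr^\sigma$. Conditioning on everything except the mark of the first maximal weight, we get
\[
P\{|T_n-x|\le\eps,V_n>0\}\le C\eps^\sigma E[V_n/M_n;M_n>0].
\]
The expectation equals $nEL(M_{n-1})\le CnP\{Y_n>M_{n-1}\}\le C$, which settles this case.

From now on $\alpha>0$, so that $Y\in\mathcal F_c$, and $n$ is large.\smallskip

\textit{Step 1: moments.} Raising (\ref{gamma}) to a suitable power less than $1$, we can write $\sigma=g+\beta$ with $g\ge0$, $0<\beta<\alpha$ and
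\[
P\{|X-x|\le r\}\le Cr^g(1+|x|)^\beta .
\]
Fix $\eta>0$ with $\beta+2\eta<\alpha$. For some $\eps_0<1$ we have $\rho(\eps_0)<\eps_0^{\beta+2\eta}$, and iteration gives $nL(za_n)\le Cz^{-\beta-2\eta}$ for $z\ge1$. By $L\le C\Gb$ and (\ref{HL}),
\[
E\min(|X|Y/t,1)\le CP\{|X|Y>t\}\le CH(t)\le CL(t).
\]
So $S=a_n^{-1}\sum_{i=2}^n(|X_i|+2)Y_i$ satisfies $P\{S>z\}\le CnL(za_n)$, as in (\ref{V}). Consequently
\begin{equation}\label{mom}
ES^{\beta+\eta}\le C,\qquad nE[(Y/a_n)^{\beta+\eta};Y>a_n]\le C .
\end{equation}

\textit{Step 2: rescaling.} Fix $x_0$, and put $\lambda=1+|x_0|$ and $\widehat X_i=(X_i-x_0)/\lambda$. Let $\widehat T_n$, $\widehat T_n^b$ and $Z_{x,y}$ be formed with these marks. No constant below depends on $x_0$. We have $|\widehat X|\le|X|+1$ and
\begin{equation}\label{hat}
P\{|\widehat X-x|\le r\}\le C\lambda^\sigma r^g(1+|x|)^\beta .
\end{equation}
There is also a $\delta\in(0,1)$, independent of $x_0$, with $P\{\delta\le|\widehat X|\le1/\delta\}\ge\delta$. For large $|x_0|$ this holds because $|\widehat X|\to1$, and for bounded $x_0$ because the support of $X$ contains two points. Let $\eps\le\delta/2$ and $t=a_n/\eps$.\smallskip

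\textit{Step 3: a large maximum.} Put $N=\sum_{i=2}^n\min(Y_i/a_n,1)$, so that $Ee^N\le e^{e-1}$. On $\{Y_1=M_n>t\}$, the inequality $|\widehat T_n|\le\eps$ confines $\widehat X_1$ to an interval that is determined by the other variables, has radius at most $\eps(1+N)$, and has its center in $[-S,S]$. By (\ref{hat}), (\ref{mom}) and H\"older's inequality,
\begin{equation}\label{big}
P\{|\widehat T_n|\le\eps,M_n>t\}\le C\lambda^\sigma\eps^g\,n\Gb(t)\,E[(1+N)^g(1+S)^\beta]\le C\lambda^\sigma\eps^\sigma .
\end{equation}

\textit{Step 4: a small maximum.} Let $\psi$ be the characteristic function of $Y$. We have $\mathrm{Re}(1-\psi(u))\ge U(1/|u|)/3$ and $|1-\psi(u)|\le2L(1/|u|)$. By Maller's criterion, for small $u\neq0$,
\[
|\psi(u)|^2=1-2\,\mathrm{Re}(1-\psi(u))+|1-\psi(u)|^2\le1-cL(1/|u|).
\]
Let $|x|\le\eps$. Then $\delta/2\le|\widehat X-x|\le2/\delta$ with probability at least $\delta$. Conditioning on $\widehat X$ and using (\ref{ratio}), we find a fixed large $b$ such that $|Ee^{\ii u(\widehat X-x)Y}|\le1-cL(1/|u|)$ for $0<|u|\le1/b$. By (\ref{decay}),
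\[
|Ee^{\ii uZ_{x,y}}|\le C\exp(-c|ua_n|^\kappa),\qquad u\in\mathbb R .
\]
In particular $p_{x,y}(0)\le C/a_n$.

For $y=va_n$ with $v>1$ we improve this bound. Put $h=a_nv^{-\eta}$. Let $k$ be an even Schwartz function whose Fourier transform takes values in $[0,1]$ and equals $1$ on $[-1,1]$. Fourier inversion gives
\[
p_{x,y}(0)\le h^{-1}E|k(Z_{x,y}/h)|+\int_{|u|>1/h}|Ee^{\ii uZ_{x,y}}|\,\dd u ,
\]
and the integral is at most $C/(a_nv)$. Condition on everything except $\widehat X_1$ and use (\ref{hat}). For each integer $j$ this gives
\[
P\{|Z_{x,y}-jh|\le h\}\le C\lambda^\sigma v^{-g}E(2+|j|+|\xi|+S)^\beta\le C\lambda^\sigma v^{-g}(1+|j|).
\]
Since $|k(z)|\le C(1+|z|)^{-3}$, summation over $j$ yields $p_{x,y}(0)\le C\lambda^\sigma v^{\eta-g}/a_n$. For $v\le1/\eps$ we have $v^{1+\eta-g}\le\eps^{\sigma-1}v^{\beta+\eta}$. Hence, by (\ref{mom}) and $nL(a_n)=1$,
\[
n\int_{(0,t]}y\,p_{x,y}(0)\,G(\dd y)\le C+C\lambda^\sigma\eps^{\sigma-1},
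\]
and Lemma \ref{smooth} gives
\begin{equation}\label{small}
P\{|\widehat T_n^b|\le\eps,\ 0<M_n\le t\}\le C\lambda^\sigma\eps^\sigma .
\end{equation}

Since $\widehat T_n^b-\widehat T_n\to0$ in probability, (\ref{big}) and (\ref{small}) show that every limit law satisfies $P\{|T-x_0|<\lambda\eps/2\}\le C(\lambda\eps)^\sigma$. For $\eps>\delta/2$ this is trivial once $C$ is enlarged. As $x_0$ and $\eps$ are arbitrary, the theorem is proved.
\hfill$\Box$

\section{Appendix}

Stochastic boundedness cannot be dropped from Theorem \ref{fixed}. Under that assumption, continuity of all limit laws forces (A), and together with (B) it forces absolute continuity. Both implications fail in general.

\begin{proposition}
Let $Y\equiv1$, so that (B) holds. There is an $X$ for which (A) fails, all limit laws are continuous, and one of them is singular.
\end{proposition}

\begin{proof}
Let $r_j=2^{-3^j}$, $n_0=2$ and $n_k=2^kn_{k-1}/r_k$. For $k\ge0$ form the block
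\[
A_k=\{n_kr_j:1\le j\le k\}\cup\{-n_k2^i:0\le i\le k\}.
\]
The blocks follow one another in modulus, and the ratio of two consecutive moduli in $\bigcup A_k$ is $2$, $8$, or $r_j/r_{j+1}$. Put $P\{X=z\}=1/|z|$ for $z\in\bigcup A_k$, and place the remaining mass at $0$. Each block contributes $-1$ to the truncated mean, so for $1\le j<k$
\begin{equation}\label{mean}
E[X;|X|\le t]=-j,\qquad n_kr_{j+1}\le t<n_kr_j .
\end{equation}
Here $L(t)=1/t$ for $t\ge1$, $a(u)=u$, and $tH(t)=\sum_z\min(|z|/t,t/|z|)$. Since $r_j/r_{j+1}\to\infty$, (A) fails.

Suppose that a limit law has an atom. Condition (\ref{C2}) holds, so (\ref{C1}) fails, and (\ref{diag}) provides $b_n\to\infty$ with $b_nH(b_n)\to0$. Then $b_n$ lies in a gap as in (\ref{mean}) with $j\to\infty$. But the proof of Lemma \ref{atom} shows that $w_n/v_n=E[X\mid|X|\le b_n]$ is bounded, a contradiction.

Next consider $n_k(\varphi(u/n_k)-1)$. The blocks before $A_k$ contribute $-\ii uk+O(u^2r_k)$, and those after it contribute $O(2^{-k})$. It follows that
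\[
T_{n_k}\toD T=\sum_{j\ge1}(r_jN_j-1)-\sum_{i\ge0}2^iN_i',
\]
where the $N_j$ and $N_i'$ are independent Poisson variables with means $1/r_j$ and $2^{-i}$. The difference between $T$ and $\sum_{l>j}(r_lN_l-1)$ lies in $r_j\mathbb Z$, and this sum is centered with variance at most $2r_j^3$. Therefore
\[
P\{\mathrm{dist}(T,r_j\mathbb Z)>r_j^{5/4}\}\le2r_j^{1/2}.
\]
By the Borel--Cantelli lemma, $T$ lies almost surely in the set of points that are within $r_j^{5/4}$ of $r_j\mathbb Z$ for all large $j$. This set has Lebesgue measure zero.
\end{proof}

\end{document}
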